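\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\vphi}{\varphi}
\newcommand{\ovl}{\overline}
\newcommand{\h}{\widehat{h}_{\varphi}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Two $S$-Integral Points per Place in Orbits on $\bb{P}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a rational map $\vphi$ of degree at least $2$ over a number field $K$. We show that an infinite orbit in $\bb{P}^1(K)$ has at most $2|S|+O(\log(2|S|))$ points that are $S$-integral relative to a non-exceptional point $\beta$, uniformly in the orbit and in $\beta$. This improves the bound $O(|S|(\log|S|+1)^5)$ of Yap. For every $\vphi$ over $\bb{Q}$ we also show that $|S|-1$ such points can occur, so the leading coefficient is within a factor $2$ of the truth. We obtain the leading coefficient $1$ when $\beta$ is preperiodic, when the orbit starts at $\beta$, and, with a non-uniform error term, for quadratic polynomials.
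\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, $K$ is a number field, $S$ is a finite set of places of $K$ that includes the archimedean ones, and $\vphi\in K(z)$ has degree $d\ge2$. Two points of $\bb{P}^1(K)$ are $S$-integral relative to each other if no place outside $S$ reduces them to the same point. We take $\alpha\in\bb{P}^1(K)$ non-preperiodic and $\beta\in\bb{P}^1(K)$ non-exceptional, meaning that its backward orbit is infinite. Our subject is the size of
$$I_S=\{n\ge0\mid \vphi^n(\alpha)\text{ is $S$-integral relative to }\beta\}.$$

This set is finite by a theorem of Silverman \cite{Sil93}. Bounds exponential in $|S|$ were given by Hsia--Silverman \cite{HS11} and Krieger et al.\ \cite{KLS15}. Yap \cite[Theorem 1.1]{Yap23} reduced them to $c|S|(\log|S|+1)^5$ with $c=c(K,\vphi)$. We prove a linear bound whose leading coefficient depends on neither $K$ nor $\vphi$.

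\begin{theorem}\label{Main}
There is a constant $c_1=c_1(K,\vphi)$ such that for all $\alpha$, $\beta$ and $S$ as above,
$$|I_S|\le 2|S|+c_1\log(2|S|).$$
\end{theorem}

As in \cite{HS11,Yap23}, we derive this from a bound that tracks the height $h(\vphi)$ of the map and the canonical height $\h(\alpha)$.

\begin{theorem}\label{Uniform}
Let $s_0$ be the number of places in $S$ that are archimedean or of bad reduction for $\vphi$. There are constants $c_2=c_2(d)$ and $c_3=c_3(d,s_0)$ such that
$$|I_S|\le 2|S|+c_2\log(2|S|)+c_3+\log_d^+\left(\frac{h(\vphi)+1}{\h(\alpha)}\right).$$
If $\beta$ is preperiodic, or if $\alpha=\beta$, the term $2|S|$ may be replaced by $|S|$.
\end{theorem}

For fixed $K$ and $\vphi$, the number $s_0$ is bounded, and Northcott's theorem bounds $\h(\alpha)$ away from $0$. Hence Theorem \ref{Uniform} implies Theorem \ref{Main}. The corresponding bound \cite[Theorem 1.2]{Yap23} does not involve $s_0$, so it remains preferable when many places of $S$ are bad.

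The coefficient $2$ cannot be lowered below $1$ for any map over $\bb{Q}$.

\begin{theorem}\label{Lower}
Let $K=\bb{Q}$ and fix $\vphi$ and $\alpha$. For every $s\ge1$ there are a non-exceptional $\beta\in\bb{Z}$ and a set $S$ with $|S|=s$ and $|I_S|\ge s-1$.
\end{theorem}

We expect the truth to be $|I_S|\le|S|+O(1)$, but we have not been able to prove this in general. Section \ref{sec:Sharp} describes the obstacle. For quadratic polynomials a different method reaches the coefficient $1$, at the cost of uniformity in $\alpha$ and $\beta$.

\begin{theorem}\label{Quadratic}
If $\vphi$ is a polynomial of degree $2$, there is a constant $c_4=c_4(K,\vphi,\alpha,\beta)$ such that for all $S$,
$$|I_S|\le|S|+c_4\sqrt{|S|\log(2|S|)}.$$
\end{theorem}

\subsection{Related Results}
The estimate of Hsia and Silverman was extended to semigroups by Mello \cite{Mel19}. For recent work on backward orbits and on higher dimensions, see Padhy--Rout \cite{PR26} and Mello--Yasufuku \cite{MY26}.

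The problem is closely tied to primitive divisors. If all but finitely many terms $\vphi^n(\alpha)-\beta$ have a prime factor dividing no earlier term, then $|I_S|\le|S|+O(1)$ for that choice of $\vphi,\alpha,\beta$. Ingram--Silverman \cite{IS09} found such factors when $\beta$ is preperiodic, and our Section \ref{sec:Periodic} is a uniform version of their argument. See also Faber--Granville \cite{FG11}. For general $\beta$, Gratton--Nguyen--Tucker \cite{GNT13} found them assuming the $abc$ conjecture. The results of this paper are unconditional.

Theorem \ref{Quadratic} rests on the multiplicative independence of many numbers attached to one orbit. Multiplicative dependence in orbits has been studied by B\'erczes--Ostafe--Shparlinski--Silverman \cite{BOSS} and Young \cite{You24}.

\subsection{Proof sketch}
Write $x_n=\vphi^n(\alpha)$. If $n\in I_S$, then the proximity of $x_n$ to $\beta$ at some $v\in S$ accounts for a share $\gg1/|S|$ of the height. We say that $v$ \emph{carries} $n$. Following Yap, who refined the method of \cite{Sil93}, we work at this one place and pull back by $\vphi^N$ with $N$ of size $\log|S|$. Then $x_{n-N}$ is a very good approximation to one of the $d^N$ points of $\vphi^{-N}(\beta)$. The losses in \cite{Yap23} come from not knowing which point, and from the number of exceptions in Roth's theorem.

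At a place of good reduction, both losses can be avoided. Suppose that $v$ carries $l<n<m$. Then $\beta$ is periodic modulo a high power of $v$, a fact familiar from the study of primitive divisors. Within a cycle each point has just one predecessor, so $x_{n-N}$ and $x_{m-N}$ are congruent. It follows that they approximate the \emph{same} point of $\vphi^{-N}(\beta)$.

We take $d^N$ to be a large multiple of $|S|^2$, so that the exponent of approximation is a large multiple of $\sqrt{d^N}$. In this range the Thue--Siegel principle forbids even two well-separated approximations. Thus a good place carries at most two indices. The remaining places are few, and \cite{HS11} handles them.

\section{Background and Notations}
Let $M_K$ be the set of places of $K$. For $v\in M_K$, the absolute value $|\cdot|_v$ on $\bb{C}_v$ extends the usual one on $\bb{Q}$, and $N_v=[K_v:\bb{Q}_v]/[K:\bb{Q}]$. We fix an embedding $\ovl K\subset\bb{C}_v$ for each $v$. We write $h$ for the absolute logarithmic Weil height. The height of a polynomial or rational map is the projective height of its coefficients. Put
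$$x_n=\vphi^n(\alpha),\quad h_n=\h(x_n)=d^n\h(\alpha),\quad H_0=h(\vphi)+1,\quad H=H_0+\h(\beta).$$
By \cite[Proposition 6]{HS11}, there is $C_0=C_0(d)\ge1$ with
\begin{equation}\label{eq:Canonical}
|\h(x)-h(x)|\le C_0H_0\qquad\text{for all }x\in\bb{P}^1(\ovl K).
\end{equation}

Let $\|\cdot\|_v$ be the maximum norm for finite $v$ and the Euclidean norm for archimedean $v$. We build the weight $N_v$ into the logarithmic chordal distance:
$$\lambda_v([a:b],[a':b'])=-N_v\log\frac{|ab'-a'b|_v}{\|(a,b)\|_v\|(a',b')\|_v}\in[0,\infty].$$
Thus $n\in I_S$ if and only if $\lambda_v(x_n,\beta)=0$ for all $v\notin S$. For finite $v$ we have the ultrametric inequality
$$\lambda_v(x,z)\ge\min\{\lambda_v(x,y),\lambda_v(y,z)\}.$$
For archimedean $v$ it holds after subtracting $\log2$ on the right. For distinct $x,y\in\bb{P}^1(K)$, the product formula gives
\begin{equation}\label{eq:Product}
h(x)+h(y)\le\sum_{v\in M_K}\lambda_v(x,y)\le h(x)+h(y)+\log2.
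\end{equation}
For distinct $x,y\in\bb{P}^1(\ovl K)$, applying this over $K(x,y)$ gives Liouville's inequality
\begin{equation}\label{eq:Liouville}
\sum_{v\in M_K}\lambda_v(x,y)\le[K(x,y):K]\,(h(x)+h(y)+\log2).
\end{equation}

A place $v$ is \emph{good} if it is finite and $\vphi$ is given by two binary forms of degree $d$ with $v$-integral coefficients and unit resultant. Let $S_0$ be the set of places in $S$ that are not good, so that $s_0=|S_0|$ and $[K:\bb{Q}]\le2s_0$.

\begin{lemma}\label{Good}
Let $v$ be good and $N\ge1$. For $y\in\bb{P}^1(\ovl K)$, list the points $\theta_1,\dots,\theta_{d^N}$ of $\vphi^{-N}(y)$ with multiplicity, and put $\Delta_v(y)=\sum_{i\ne j}\lambda_v(\theta_i,\theta_j)$. Then for all $x,y\in\bb{P}^1(\ovl K)$:
\begin{enumerate}
\item $\lambda_v(\vphi^N(x),y)=\sum_i\lambda_v(x,\theta_i)$;
\item $\lambda_v(\vphi(x),\vphi(y))\ge\lambda_v(x,y)$;
\item $\Delta_v(x)\ge\min\{\Delta_v(y),\lambda_v(x,y)\}$.
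\end{enumerate}
\end{lemma}

\begin{proof}
Write $\vphi^N=[F_0:F_1]$ with $v$-integral coefficients and unit resultant. Then $(F_0,F_1)$ sends vectors of norm $1$ to vectors of norm $1$. Represent $y$ by a vector $(a,b)$ of norm $1$. The form $G_y=bF_0-aF_1$ has nonzero reduction, so by Gauss's lemma
$$G_y=\prod_i(b_iX-a_iY),\qquad \theta_i=[a_i:b_i],\quad \|(a_i,b_i)\|_v=1.$$
Evaluating at $x$ gives (1). Part (2) follows from (1) with $N=1$, because $y$ is a preimage of $\vphi(y)$.

For (3), note that $\Delta_v(y)=-N_v\log|\operatorname{Disc}G_y|_v$, and that $\operatorname{Disc}G_y$ is a polynomial in $(a,b)$ with $v$-integral coefficients. The points $x$ and $y$ have representatives of norm $1$ whose difference has norm at most $\exp(-\lambda_v(x,y)/N_v)$. The two discriminants therefore differ by at most this amount.
\end{proof}

We will use two results from the literature in the proof of Theorem \ref{Uniform}. The first is \cite[Theorem 11(b)]{HS11}, applied to the first $x_n$ with $h_n\ge H$ so that the logarithmic term there vanishes.

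\begin{theorem}[Hsia--Silverman]\label{HS}
For $0<\epsilon\le1$ there is $\gamma=\gamma(d,\epsilon,[K:\bb{Q}])$ such that at most $4^{s_0}\gamma$ indices $n$ satisfy both
$$h_n\ge H\qquad\text{and}\qquad\sum_{v\in S_0}\lambda_v(x_n,\beta)\ge\epsilon h_n.$$
\end{theorem}

The second is a weak form of the absolute Siegel lemma \cite{RT96}, combined with Hadamard's inequality. Here $h^{\mathrm E}$ is the projective height taken with Euclidean norms at the archimedean places.

\begin{theorem}[Roy--Thunder]\label{RT}
Let $V\subseteq\ovl{\bb{Q}}^{\,k}$ be a subspace of dimension $m\ge1$, cut out by nonzero linear forms $L_1,\dots,L_t$. Then $V$ contains a nonzero vector of height at most $m+\frac1m\sum_j h^{\mathrm E}(L_j)$.
\end{theorem}

\section{A Thue--Siegel principle}
The next proposition is proved by the classical method of Siegel \cite{Sie21}; see Bombieri \cite{Bom82} for sharper exponents. We include the proof because we need thresholds that are polynomial in the degree and independent of $K$ and $v$.

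\begin{proposition}\label{TS}
Let $v$ be a finite place, $q\ge2$ an integer, and $\theta\in\bb{P}^1(\ovl K)$ a point with $[K(\theta):K]\le q^2$. There are no $y_1,y_2\in\bb{P}^1(K)$ such that
$$h(y_1)\ge40q^3(h(\theta)+1),\qquad h(y_2)\ge2q\,h(y_1),\qquad \lambda_v(y_j,\theta)\ge9q\,h(y_j)\quad(j=1,2).$$
\end{proposition}

\begin{proof}
Suppose there are. The three points lie in one residue class. After applying $z\mapsto1/z$ if necessary, they lie in the closed unit disc, and $\lambda_v(y_j,\theta)=-N_v\log|y_j-\theta|_v$. Put
$$a_j=h(y_j),\qquad B=h(\theta)+1,\qquad u=\lceil2a_2/a_1\rceil,\qquad D=2qu.$$
Then $u\ge4q$ and $2a_2\le ua_1\le3a_2$. Write $\partial_i=\frac1{i!}(\partial/\partial X)^i$.

\emph{The auxiliary polynomial.} Let $V$ be the space of $P\in\ovl K[X,Y]$ with $\deg_XP<D$ and $\deg_YP<q$ such that $\partial_iP(\theta',\theta')=0$ for $0\le i<u$ and every $K$-conjugate $\theta'$ of $\theta$. There are at most $q^2u=qD/2$ equations, so $qD/2\le\dim V\le qD$. Each equation has Euclidean height at most
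$$(D+q)h(\theta)+D\log2+\tfrac12\log(qD)\le qDB.$$
Theorem \ref{RT} gives a nonzero $P\in V$ with $h(P)\le2qDB$. Hence
\begin{equation}\label{eq:R}
R:=h(P)+\log(qD2^D)\le4qDB=8q^2uB\le\frac{ua_1}{5q}<a_2.
\end{equation}
Let $L\supseteq K$ be a number field containing the coefficients of $P$. For $w\in M_L$, let $|P|_w$ be the largest absolute value of a coefficient. Put $c_w=qD2^D$ for archimedean $w$ and $c_w=1$ otherwise.

\emph{Non-vanishing.} For nonzero $G\in L[X]$, let $\ell_w(G)$ be the sum of the absolute values of its coefficients if $w$ is archimedean, and their maximum otherwise. By Gauss's lemma and Jensen's formula, the roots of $G$, counted with multiplicity, satisfy
\begin{equation}\label{eq:Roots}
\sum_{G(z)=0}h(z)\le\sum_{w\in M_L}N_w\log\ell_w(G).
\end{equation}
Let $Q(X)=P(X,y_2)$. If $Q=0$, then $y_2$ is a root of a nonzero polynomial of degree less than $q$ whose coefficients are among those of $P$. Then \eqref{eq:Roots} gives $a_2\le R$, contrary to \eqref{eq:R}. So $Q\ne0$.

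Write $P=\sum_bP_b(X)Y^b$, and choose among the $P_b$ a basis $f_1,\dots,f_k$ of their span. Here $k\le q$. The Wronskian $W=\det(\partial_{i-1}f_j)_{1\le i,j\le k}$ is nonzero, and $\ell_w(W)\le(c_w|P|_w)^k$. By \eqref{eq:Roots} and \eqref{eq:R},
$$\ord_{y_1}W\le qR/a_1\le u/5.$$
As $Q$ is a nonzero linear combination of the $f_j$, we have $\ord_{y_1}W\ge\ord_{y_1}Q-(k-1)$. Therefore $i:=\ord_{y_1}Q\le u/5+q\le u/2$, and $\eta:=\partial_iP(y_1,y_2)\ne0$.

\emph{The product formula.} At every place of $L$,
$$|\eta|_w\le c_w|P|_w\max\{1,|y_1|_w\}^D\max\{1,|y_2|_w\}^q.$$
A place $w\mid v$ comes from a $K$-embedding $\sigma:L\to\ovl K\subset\bb{C}_v$, and $\sigma P\in V$ because $V$ is Galois stable. The Taylor coefficients of $\partial_i\sigma P$ at $(\theta,\theta)$ are bounded by $|P|_w$. Those of $(X-\theta)^j(Y-\theta)^0$ vanish for $j<u-i$. So for $w\mid v$ we have the stronger bound
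$$|\eta|_w\le|P|_w\max\{|y_1-\theta|_v^{u/2},|y_2-\theta|_v\}\le|P|_w\exp(-9qa_2/N_v).$$
Since $\sum_{w\mid v}N_w=N_v$, the product formula for $\eta$ yields
$$9qa_2\le R+Da_1+qa_2\le(1+6q+q)a_2,$$
which is false.
\end{proof}

\section{The non-periodic case}
In this section $\beta$ is not periodic. If $\theta\in\vphi^{-N}(\beta)$, the points $\theta,\dots,\vphi^{N-1}(\theta)$ are then distinct. Their ramification indices $e_j$ satisfy $\sum(e_j-1)\le2d-2$ by Riemann--Hurwitz. Thus, as in \cite{Sil93}, the multiplicity $\prod e_j$ of $\theta$ is at most $E=2^{2d-2}$.

Put $s=|S|$. Let $q=d^M$ be the least power of $d$ with $q\ge200C_0Es$, and let $N=2M$. So $d^N=q^2$ and $N=O_d(\log 2s)$. By \eqref{eq:Canonical} and \eqref{eq:Liouville}, for $y\in\bb{P}^1(K)$ and distinct $\theta,\theta'\in\vphi^{-N}(y)$ we have
\begin{equation}\label{eq:Separation}
\lambda_v(\theta,\theta')\le q^4(2\h(y)+2C_0H_0+\log2)\le q^5(\h(y)+H_0).
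\end{equation}

We call an index $n\ge0$
\begin{itemize}
\item \emph{low} if $q^{10}H_0\le h_n\le q^{-10}\h(\beta)$ and $x_n$ is not a critical value of $\vphi^N$;
\item \emph{high} if $h_n\ge q^{10}H$.
\end{itemize}
Low indices precede high ones. For any other index, either $h_n<q^{10}H_0$, or $\frac12q^{-10}H<h_n<q^{10}H$, or $x_n$ is one of the at most $(2d-2)N$ critical values of $\vphi^N$. So the number of indices that are neither low nor high is at most
\begin{equation}\label{eq:Discard}
\log_d^+\left(H_0/\h(\alpha)\right)+30M+3+(2d-2)N.
\end{equation}
We say that a place $v$ \emph{carries} $n$ if $n$ is low or high and
$$\lambda_v(x_n,\beta)\ge\frac{\max\{h_n,\h(\beta)\}}{4s}.$$

The first lemma is the argument by which \cite[Section 3]{Yap23} removes the dependence on $\beta$.

\begin{lemma}\label{Low}
Each place carries at most one low index.
\end{lemma}

\begin{proof}
Suppose $v$ carries low indices $n<m$. The triangle inequality and \eqref{eq:Product} give
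$$\frac{\h(\beta)}{4s}\le\lambda_v(x_n,x_m)+\log2\le2h_m+2C_0H_0+2\log2\le3h_m\le3q^{-10}\h(\beta).$$
This is impossible, since $\h(\beta)>0$ when low indices exist.
\end{proof}

\begin{lemma}\label{Gap}
Suppose a good place $v$ carries $n<m$. Then $\h(\beta)>0$ and $m-n\ge N$.
\end{lemma}

\begin{proof}
By Lemma \ref{Low}, $m$ is high. If $n$ is low, then $\h(\beta)>0$ and $d^{m-n}\ge q^{20}$. Suppose $n$ is high. By Lemma \ref{Good}(2), $\lambda_v(x_m,\vphi^{m-n}(\beta))\ge h_n/(4s)$. Also $\lambda_v(x_m,\beta)\ge h_n/(4s)$. As $\vphi^{m-n}(\beta)\ne\beta$, the ultrametric inequality and \eqref{eq:Product} give
$$q^9H\le\frac{h_n}{4s}\le\lambda_v(\beta,\vphi^{m-n}(\beta))\le d^{m-n}\h(\beta)+qH.$$
Hence $d^{m-n}\h(\beta)\ge q^2H$, which implies both claims.
\end{proof}

\begin{lemma}\label{Pullback}
Suppose a good place $v$ carries a high index $n\ge N$, and put $y=x_{n-N}$. Then $h_n/(2q^2)\le h(y)\le2h_n/q^2$, and some $\theta\in\vphi^{-N}(\beta)$ satisfies
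$$\lambda_v(y,\theta)\ge\frac{h_n}{8Es}\ge9q\,h(y).$$
\end{lemma}

\begin{proof}
The bounds on $h(y)$ follow from \eqref{eq:Canonical}, because $\h(y)=h_n/q^2\ge q^8H$. Choose $\theta\in\vphi^{-N}(\beta)$ maximizing $\lambda_v(y,\theta)$. Any other point $\theta'$ of the fibre has $\lambda_v(y,\theta')\le\lambda_v(\theta,\theta')\le q^5H$, by the ultrametric inequality and \eqref{eq:Separation}. Lemma \ref{Good}(1) now gives
$$\frac{h_n}{4s}\le E\lambda_v(y,\theta)+q^7H\le E\lambda_v(y,\theta)+\frac{h_n}{8s}.$$
Finally, $h_n/(8Es)\ge25h_n/q\ge9q\,h(y)$.
\end{proof}

The next lemma expresses the uniqueness of predecessors in a cycle.

\begin{lemma}\label{Return}
Let $v$ be good, $T>0$, $l\ge0$ and $l+N\le n<m$. If $\lambda_v(x_j,\beta)\ge T$ for $j=l,n,m$, then $\lambda_v(x_{n-N},x_{m-N})\ge T$.
\end{lemma}

\begin{proof}
Write $x\sim y$ when $\lambda_v(x,y)\ge T$. This is an equivalence relation, and $\vphi$ preserves it by Lemma \ref{Good}(2). Apply $\vphi^{n-l-N}$ to $x_l\sim x_m$, and apply $\vphi^{m-l-N}$ to $x_l\sim x_n$. We get
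\[x_{n-N}\sim x_{n+m-l-N}\sim x_{m-N}.\qedhere\]
\end{proof}

\begin{proposition}\label{Two}
A good place carries at most two indices. If $\beta$ is preperiodic or $\alpha=\beta$, it carries at most one.
\end{proposition}

\begin{proof}
Suppose the good place $v$ carries $l<n<m$. By Lemmas \ref{Low} and \ref{Gap}, the indices $n$ and $m$ are high, $n-l\ge N$ and $m-n\ge N$. Put
$$y_1=x_{n-N},\qquad y_2=x_{m-N},\qquad T=\frac{\max\{h_l,\h(\beta)\}}{4s}.$$
Let $\theta_1,\theta_2\in\vphi^{-N}(\beta)$ be the points given by Lemma \ref{Pullback}. We have $\lambda_v(y_j,\theta_j)\ge T/(2E)$, and $\lambda_v(y_1,y_2)\ge T$ by Lemma \ref{Return}. Hence
\begin{equation}\label{eq:Close}
\lambda_v(\theta_1,\theta_2)\ge\frac{T}{2E}.
\end{equation}

We claim that $\theta_1=\theta_2$. If $l$ is high, then $T/(2E)>q^5H$, and the claim follows from \eqref{eq:Separation}. Suppose that $l$ is low and $\theta_1\ne\theta_2$. Then $\Delta_v(\beta)\ge T/(2E)$ by \eqref{eq:Close}. Since $\lambda_v(x_l,\beta)\ge T$, Lemma \ref{Good}(3) gives
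$$\Delta_v(x_l)\ge\frac{T}{2E}\ge\frac{25\,\h(\beta)}{q}.$$
But $x_l$ is not a critical value of $\vphi^N$, so its $q^2$ preimages are distinct. By \eqref{eq:Separation},
$$\Delta_v(x_l)\le q^4\cdot2q^5h_l\le\frac{2\,\h(\beta)}{q}.$$
This contradiction proves the claim.

Write $\theta=\theta_1=\theta_2$. Then $[K(\theta):K]\le q^2$ and $h(\theta)+1\le2C_0H$. Lemma \ref{Pullback} and the inequality $h_m\ge q^2h_n$ give
$$h(y_1)\ge\tfrac12q^8H\ge40q^3(h(\theta)+1),\qquad h(y_2)\ge\tfrac14q^2h(y_1)\ge2q\,h(y_1),$$
as well as $\lambda_v(y_j,\theta)\ge9q\,h(y_j)$. This contradicts Proposition \ref{TS}.

If $\beta$ is preperiodic, then $\h(\beta)=0$, and Lemma \ref{Gap} shows that $v$ carries at most one index. Now let $\alpha=\beta$, so that there are no low indices, and suppose $v$ carries $n<m$. Then $n\ge N$ because $d^n\h(\beta)\ge q^{10}H$, and $m-n\ge N$ by Lemma \ref{Gap}. Since $\lambda_v(x_0,\beta)=\infty$, Lemma \ref{Return} applies with $l=0$ and $T=h_n/(4s)$. Thus \eqref{eq:Close} holds with $T/(2E)>q^5H$. So $\theta_1=\theta_2$, and we reach the same contradiction.
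\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform} when $\beta$ is not periodic]
Let $n\in I_S$ be low or high. Then $x_n\ne\beta$, and \eqref{eq:Product} gives
$$\sum_{v\in S}\lambda_v(x_n,\beta)\ge h_n+\h(\beta)-2C_0H_0\ge\tfrac34\max\{h_n,\h(\beta)\}.$$
So a low $n\in I_S$ is carried by some place of $S$. For high $n$ we use Theorem \ref{HS} with $\epsilon=1/2$. Apart from at most $4^{s_0}\gamma$ indices, the good places of $S$ contribute at least $h_n/4$ to the sum, and one of them carries $n$.

Each good place is used at most twice by Proposition \ref{Two}. A place of $S_0$ is used only for low indices, hence at most once by Lemma \ref{Low}. So $I_S$ has at most $2s+4^{s_0}\gamma$ low or high elements, and at most $s+4^{s_0}\gamma$ if $\beta$ is preperiodic or $\alpha=\beta$. Since $[K:\bb{Q}]\le2s_0$, the term $4^{s_0}\gamma$ is bounded in terms of $d$ and $s_0$. Adding \eqref{eq:Discard} completes the proof.
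\end{proof}

\section{The periodic case}\label{sec:Periodic}
When $\beta$ is periodic, its predecessors in the cycle are $K$-rational, and \eqref{eq:Product} can take the place of Proposition \ref{TS}. Superattracting cycles need no separate treatment.

\begin{proof}[Proof of Theorem \ref{Uniform} when $\beta$ is periodic]
Let $p$ be the exact period of $\beta$. Put $k=\min\{p,3\}$ and $\beta'=\vphi^{p-k}(\beta)$, and let $e$ be the multiplicity of $\beta'$ in $\vphi^{-k}(\beta)$. We claim that $e<d^k$. Otherwise the $k$ distinct points $\beta',\dots,\vphi^{k-1}(\beta')$ are totally ramified. Riemann--Hurwitz then forces $k\le2$, so $k=p$. The cycle is then its own preimage and $\beta$ is exceptional. This proves the claim, and hence $e/d^k\le1-d^{-3}$.

For each good $v$, put
$$T_v=\sum_{\theta\in\vphi^{-k}(\beta)\setminus\{\beta'\}}\lambda_v(\beta',\theta)+\sum_{0<j<k}\lambda_v(\beta,\vphi^j(\beta)).$$
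All the points here have canonical height $0$ and degree at most $d^3$ over $K$. So $\sum_vT_v=O_d(H_0)$ by \eqref{eq:Liouville}. Write $x\sim_vy$ when $\lambda_v(x,y)>T_v$. This is an equivalence relation preserved by $\vphi$. Call $n$ \emph{new} if, for some good $v\in S$, it is the least index with $x_n\sim_v\beta$. There are at most $|S|$ new indices.

Let $n\ge3$ be an index that is not new. We claim that every good $v\in S$ satisfies
\begin{equation}\label{eq:Old}
\lambda_v(x_n,\beta)\le e\lambda_v(x_{n-k},\beta')+d^3T_v.
\end{equation}
This is clear unless $x_n\sim_v\beta$. In that case $x_l\sim_v\beta$ for some $l<n$, so $\vphi^{n-l}(\beta)\sim_v\beta$. The second sum in $T_v$ forces $n-l\ge k$. Applying $\vphi^{p-k}$ gives $\vphi^{n-l}(\beta')\sim_v\beta'$. Hence
$$x_{n-k}\sim_v\vphi^{n-l-k}(\beta)=\vphi^{n-l}(\beta')\sim_v\beta'.$$
Every other $\theta\in\vphi^{-k}(\beta)$ has $\theta\not\sim_v\beta'$, and so $\lambda_v(x_{n-k},\theta)\le T_v$. Now Lemma \ref{Good}(1) gives \eqref{eq:Old}.

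Summing \eqref{eq:Old} and using \eqref{eq:Product}, we obtain
$$\sum_{v\in S\setminus S_0}\lambda_v(x_n,\beta)\le(1-d^{-3})h_n+O_d(H_0).$$
If also $n\in I_S$, then the sum over all of $S$ is at least $h_n-2C_0H_0$. So there is $C=C(d)\ge1$ such that $h_n\ge CH_0$ implies
$$\sum_{v\in S_0}\lambda_v(x_n,\beta)\ge\tfrac12d^{-3}h_n.$$
Since $H=H_0$, Theorem \ref{HS} allows at most $4^{s_0}\gamma$ such $n$. The number of indices with $n<3$ or $h_n<CH_0$ is at most $\log_d^+(H_0/\h(\alpha))+O_d(1)$. This proves the theorem with leading term $|S|$.
\end{proof}

\section{Quadratic polynomials}
We now prove Theorem \ref{Quadratic}. We need crude forms of two classical estimates. Part (1) below is due to Loxton--van der Poorten \cite{LvdP83}. Part (2) follows from Matveev \cite{Mat00} for archimedean $w$ and from Yu \cite{Yu07} for finite $w$.

\begin{theorem}\label{Baker}
Let $L$ be a number field and $w\in M_L$. There is $c=c(L,w)$ with the following property. For $\xi_1,\dots,\xi_k\in L^*$, put $\Omega=(ck)^{ck}\prod_j\max\{1,h(\xi_j)\}$.
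\begin{enumerate}
\item If the $\xi_j$ are multiplicatively dependent, then $\prod\xi_j^{e_j}=1$ for some integers $e_j$, not all zero, with $|e_j|\le\Omega$.
\item If $B\ge3$ and $e_j$ are integers with $|e_j|\le B$ and $\prod\xi_j^{e_j}\ne1$, then $\log|\prod\xi_j^{e_j}-1|_w\ge-\Omega\log B$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{Independent}
Let $\xi_n\in L^*$ be defined for all large $n$. Suppose that for some $w\in M_L$ and $g>0$,
$$h(\xi_n)=O(2^n)\qquad\text{and}\qquad\log|\xi_n-1|_w=-g2^n+O(1).$$
Then a subgroup of $L^*$ of rank at most $s$, where $s\ge1$, contains $\xi_n$ for at most $s+O(\sqrt{s\log2s})$ indices $n$. The implied constant is independent of the subgroup and of $s$.
\end{proposition}

\begin{proof}
We may assume that $s$ is large. Fix $C\ge1$, independent of $s$, such that the quantity $\Omega$ attached to $\xi_{n_1},\dots,\xi_{n_k}$ is at most $\exp(Csn_k)$ whenever $k\le s+1$ and $\log s\le n_1<\dots<n_k$. Put
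$$A=8Cs,\qquad M=\left\lceil\sqrt{s/\log s}\,\right\rceil,\qquad T=4(M+1)\log_2A.$$
Let $J$ be a finite set of indices $n$ with $\xi_n$ in the subgroup. For some $0\le r<M$, the interval $(TA^r,TA^{r+1}]$ contains at most $|J|/M$ elements of $J$. Delete these, and delete all $n\le T$. We will show that at most $s$ indices remain. This gives $|J|\le s+T+1+|J|/M$, which implies the proposition.

Suppose more than $s$ remain. Choose $n_1<\dots<n_k$ among them so that $\xi_{n_1},\dots,\xi_{n_k}$ is a minimal dependent family. Then $k\le s+1$. Theorem \ref{Baker}(1) gives a relation $\prod\xi_{n_j}^{e_j}=1$ with $|e_j|\le B:=\exp(Csn_k)$. Put $\pi_t=\prod_{j\le t}\xi_{n_j}^{e_j}$. By minimality, every $e_j$ is nonzero and $\pi_t\ne1$ for $0<t<k$.

Let $i$ be the largest index with $n_{i+1}\ge An_i$, with $i=0$ if there is none. Put $m=n_{i+1}$. We claim that $sn_k\le2^{m/2}$. If $m\ge AT$, then $n_k\le A^sm$ gives
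$$\log_2(sn_k)\le(s+1)\log_2A+\log_2m\le m/2.$$
If $m<AT$, then $i=0$ and $n_1$ lies below the deleted interval. No step $n_j\to n_{j+1}$ can cross that interval, so $n_k\le TA^M$ and
$$\log_2(sn_k)\le(M+1)\log_2A+\log_2T\le T/2\le m/2.$$
This proves the claim. In particular $\log(sB)=O(2^{m/2})$.

For $i\le t<k$, the number $\pi_t=\prod_{j>t}\xi_{n_j}^{-e_j}$ is a product of at most $(s+1)B$ factors, each within $O(\exp(-g2^{n_{t+1}}))$ of $1$. Hence
\begin{equation}\label{eq:Tail}
\log|\pi_t-1|_w\le-g2^{n_{t+1}}+O(2^{m/2}).
\end{equation}
If $i\ge1$, then $Csn_i\le m/8$, and Theorem \ref{Baker}(2) gives
$$\log|\pi_i-1|_w\ge-O(e^{m/8}2^{m/2}).$$
Since $e^{1/8}\sqrt2<2$ and $m>T$ is large, this contradicts \eqref{eq:Tail} for $t=i$.

If $i=0$, then $m=n_1$ and $B|\xi_m-1|_w$ is very small. Therefore
$$|\pi_1-1|_w\ge\tfrac12|e_1|_w|\xi_m-1|_w\ge\frac{|\xi_m-1|_w}{2B}.$$
Thus $\pi_1\ne1$, so $k\ge2$, and $\log|\pi_1-1|_w\ge-g2^m-O(2^{m/2})$. This contradicts \eqref{eq:Tail} for $t=1$, because $n_2\ge m+1$.
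\end{proof}

\begin{proof}[Proof of Theorem \ref{Quadratic}]
Write $\vphi(z)=a(z-b)^2+c$. Since $\infty$ is fixed and exceptional, we have $\alpha,\beta\in K$. Enlarging $S$ enlarges $I_S$. So, after adding $O(1)$ places, we may assume that $\alpha,\beta,b,c$ are $S$-integers and $a$ is an $S$-unit. Then $n\in I_S$ exactly when $x_n-\beta$ is an $S$-unit.

If $\beta=c$, then $b\ne c$ because $\beta$ is not exceptional, and $x_{n+1}-\beta=a(x_n-b)^2$. Replacing $\beta$ by $b$ then changes $|I_S|$ by at most $1$. So we may assume that $\beta\ne c$.

Choose $\theta\ne0$ with $\theta^2=(\beta-c)/a$, and let $L=K(\theta)$. Let $S_L$ be the set of places of $L$ above $S$. We have
$$x_{n+1}-\beta=a(x_n-b-\theta)(x_n-b+\theta).$$
For large $n$, put
$$\xi_n=\frac{x_n-b-\theta}{x_n-b+\theta}.$$
Its numerator and denominator are $S_L$-integers, so $\xi_n$ is an $S_L$-unit whenever $n+1\in I_S$. If $L=K$, these units form a group of rank $|S|-1$. If $L\ne K$, then $\xi_n$ has norm $1$ over $K$, and the $S_L$-units of norm $1$ form a group of rank $|S_L|-|S|\le|S|$.

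The orbit of $\alpha$ has unbounded height and is integral outside finitely many places. So it is unbounded at some $w\in M_L$. Since $\log|\vphi(z)|_w=2\log|z|_w+O(1)$ near $\infty$, there is $g>0$ with $\log|x_n|_w=g2^n+O(1)$ for large $n$. From $\xi_n-1=-2\theta/(x_n-b+\theta)$ we get $\log|\xi_n-1|_w=-g2^n+O(1)$. Also $h(\xi_n)=O(2^n)$. Proposition \ref{Independent} with $s=|S|$ finishes the proof.
\end{proof}

\section{Sharpness Statements}\label{sec:Sharp}
Theorem \ref{Lower} comes from the theorem of Maynard \cite{May15} and Tao. We use the formulation of Granville \cite{Gra15}, as quoted in \cite[Section 1]{BFT15}.

\begin{theorem}[Maynard--Tao]\label{MT}
For each $m\ge2$ there is $k$ with the following property. Let $b_jX-a_j\in\bb{Z}[X]$, $1\le j\le k$, be pairwise non-proportional with $b_j>0$. Suppose that no prime divides all values of their product on $\bb{Z}$. Then for infinitely many positive integers $X$, at least $m$ of the numbers $b_jX-a_j$ are prime.
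\end{theorem}

\begin{proof}[Proof of Theorem \ref{Lower}]
Take $k$ from Theorem \ref{MT} with $m=s+1$. The orbit of $\alpha$ is infinite, so it contains $k$ distinct finite points that have the same reduction modulo each prime $p\le k$. Write them as $a_j/b_j$ in lowest terms with $b_j>0$.

The polynomial $\prod_j(b_jX-a_j)$ has at most one root modulo $p$ if $p\le k$, and at most $k$ roots if $p>k$. So Theorem \ref{MT} applies. There are at most two exceptional points, so we find a non-exceptional $\beta\in\bb{Z}$ and $s-1$ values of $j$ for which $b_j\beta-a_j$ is prime.

Let $S$ be any set of $s$ places containing these primes and the archimedean place. The points $a_j/b_j$ and $\beta$ have the same reduction modulo $p$ only when $p\mid b_j\beta-a_j$. Hence $|I_S|\ge s-1$.
\end{proof}

We close with the gap between Theorems \ref{Main} and \ref{Lower}. The first time a place carries an index, the orbit may be entering the cycle of $\beta$ from outside. The first two indices then give approximations to different points of $\vphi^{-N}(\beta)$, and Proposition \ref{TS} does not apply.

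Any improvement of the coefficient $2$ has to deal with such pairs. Indeed, for $K=\bb{Q}$ and $\beta\in\bb{Z}$, a bound $|I_S|\le(2-\delta)|S|+O(1)$ with $\delta>0$ implies that only finitely many primes $p$ have the property that two of the numerators of $x_n-\beta$ are, up to sign, positive powers of $p$. Theorem \ref{Quadratic} proves this for quadratic polynomials. We do not know how to prove it unconditionally for a general rational map.

\end{document}
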